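# A classification of the symmetric partition functions of weighted lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Petrov proved that the partition function of non-intersecting lattice paths with weights $1/(x_r+y_c)$ is symmetric in $x$ when the sources are stacked at the bottom of the grid and the sinks at the top. We give a necessary and sufficient condition for symmetry, valid for arbitrary sources and sinks and for each adjacent pair of variables. It covers lozenge tilings of arbitrary regions, including regions with holes. We then list and count all the symmetric partition functions, and show that only those of hexagons are symmetric in both sets of variables. The same condition governs Zinn-Justin's three-parameter weights and the permutation invariance of the log-gamma polymer.

## 1. Introduction

### 1.1. Setting

Let $G=[m]\times[n]$, with row $1$ on top. A *path* in $G$ uses up steps $(r,c)\to(r-1,c)$ and right steps $(r,c)\to(r,c+1)$. A single cell is a path.

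Let $A,B\subseteq G$ with $|A|=|B|=k\ge0$. An *$(A,B)$-system* is a set of $k$ disjoint paths whose first cells (*sources*) form $A$ and whose last cells (*sinks*) form $B$. Its *support* $S$ is the set of occupied cells. All other cells of $[m]\times\mathbb Z$ are *vacant*.

A *flip* replaces two consecutive steps "right, up" of a path by "up, right", or conversely, provided the new cell is vacant. A *family* is a nonempty set $\mathcal P$ of $(A,B)$-systems that is closed under flips. Let $\mathcal S(\mathcal P)$ be its set of supports. An $(A,B)$-system is determined by its support (Lemma 5), and we put
$$F_{\mathcal P}(x\,|\,y)=\sum_{S\in\mathcal S(\mathcal P)}\ \prod_{(r,c)\in S}\frac1{x_r+y_c}.$$

There are two main examples, assumed nonempty.

* **Prescribed pairing.** Take all systems joining $A_s$ to $B_s$ for every $s$, where $\mathcal A=(A_s)$ and $\mathcal B=(B_s)$ are given tuples. Then $F_{\mathcal P}$ is the function $F_{\mathcal A,\mathcal B}$ of Pak and Petrov [PP].
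* **Lozenge tilings.** Take all $(A,B)$-systems. Cut each cell $u$ into a south-west triangle $u^-$ and a north-east triangle $u^+$. Delete $a^-$ for $a\in A$ and $b^+$ for $b\in B$. Systems correspond to lozenge tilings of what remains: a step $u\to v$ is the lozenge $u^+v^-$, and a vacant cell $u$ is the lozenge $u^+u^-$. Every finite tileable region of the triangular lattice arises in this way.

Call a subset of $G$ *top-justified* if it meets each column in a top segment, possibly empty. Define *bottom-justified* similarly.

### 1.2. Previous results

Morales, Pak and Panova [MPP] treated $k$ paths from $(m-k+s,1)$ to $(s,n)$, $1\le s\le k$, where $0\le k\le\min(m,n)$. These *hexagon functions* are symmetric in $x$ and in $y$; see [PP, Theorem 2.1]. The main theorem of [PP] is the following.

> **Theorem** ([PP, Theorem 3.3]). If the sources are bottom-justified and the sinks are top-justified, both listed from left to right and from top to bottom within a column, then $F_{\mathcal A,\mathcal B}$ is symmetric in $x_1,\dots,x_m$.

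This is their partial answer to the question of which $\mathcal A,\mathcal B$ give a symmetric function [PP, Question 2.3]. They remark, without proof, that they "seem to have exhausted the planar version" [PP, §5.8].

Symmetry is also known for richer weights. Zinn-Justin [ZJ, Appendix A] had earlier used three families of parameters, and proved symmetry in the parameters of two lines that run side by side through a region. For random weights, invariance in law was proved by Dauvergne [D], by Bates, Emrah, Martin, Seppäläinen and Sorensen [B+], and by Engel et al. [E+].

All these results give sufficient conditions on the endpoints. I know of no earlier converse for general endpoints. The difficulty is that the summands of $F_{\mathcal P}$ are not independent monomials, so asymmetries of different systems could cancel.

### 1.3. New results

Fix $1\le i<m$. Encode rows $i,i+1$ of a support by a word $(W_c)_{c\in\mathbb Z}$, where $W_c$ is

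* $\mathsf O$ if both $(i,c)$ and $(i+1,c)$ are vacant,
* $\mathsf U$ if only the upper cell $(i,c)$ is occupied,
* $\mathsf L$ if only the lower cell $(i+1,c)$ is occupied,
* $\mathsf D$ if both are occupied.

**Theorem 1.** *Let $\mathcal P$ be any family. Then $F_{\mathcal P}$ is symmetric in $x_i,x_{i+1}$ if and only if every system in $\mathcal P$ satisfies*
$$
\begin{aligned}
(i,c)\in A\ &\Longrightarrow\ W_c=\mathsf D\ \text{ and }\ W_{c-1}\ne\mathsf L,\\
(i+1,c)\in B\ &\Longrightarrow\ W_c=\mathsf D\ \text{ and }\ W_{c+1}\ne\mathsf U.
\end{aligned}\tag{$C_i$}
$$

This contains the Pak–Petrov theorem. Under their hypothesis, a source $(i,c)$ has a source below it, so $W_c=\mathsf D$. If $W_{c-1}=\mathsf L$, then no step can leave $(i+1,c-1)$. That cell is then a sink below a vacant cell, contrary to the hypothesis. Sinks are treated in the same way.

**Example.** Take $m=4$, $n=6$ and sinks $(1,4),(1,5),(1,6)$. The sources $(2,1),(4,1),(4,2)$ are not bottom-justified. However, $(3,1)$ is always occupied, so $F$ is symmetric. With sources $(2,1),(4,1),(4,3)$, the cell $(3,1)$ can be vacant, so $F$ is not symmetric in $x_2,x_3$.

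For subsets $I=\{a_1<\dots<a_k\}$ and $J=\{b_1<\dots<b_k\}$ of $[n]$, let $\mathcal P(I,J)$ be the set of all $(\{m\}\times I,\{1\}\times J)$-systems. Call $(I,J)$ *reduced* if
$$a_s\le b_s\quad(1\le s\le k),\qquad b_s+m-1\le a_{s+m-1}\quad(1\le s\le k-m+1).$$

**Theorem 2.** *For any family $\mathcal P$ the following are equivalent.*

* (a) *$F_{\mathcal P}$ is symmetric in $x_1,\dots,x_m$.*
* (b) *$\mathcal P$ contains a system with bottom-justified support and a system with top-justified support that are joined by a sequence of flips.*
* (c) *$\mathcal S(\mathcal P)=\mathcal S(\mathcal P(I,J))$ for some reduced pair $(I,J)$.*

*In this case $(I,J)$ is determined by $F_{\mathcal P}$, and $\mathcal P$ consists of all $(A,B)$-systems. Any two of these are joined by flips, so only one pairing of sources with sinks is possible.*

In (c), $|I|$ need not equal $|A|$. Theorem 2 answers [PP, Question 2.3] in full and proves that the planar version is indeed exhausted.

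**Corollary 3.**

1. *The distinct nonzero functions $F_{\mathcal A,\mathcal B}$ on $[m]\times[n]$ that are symmetric in $x$, including $F=1$, are in bijection with the Dyck paths of semilength $n+1$ whose valleys all have height less than $m$. For $m\ge n$ their number is the Catalan number $\frac1{n+2}\binom{2n+2}{n+1}$.*
2. *A nonzero $F_{\mathcal A,\mathcal B}$ is symmetric both in $x$ and in $y$ if and only if it is one of the $\min(m,n)+1$ hexagon functions.*
3. *Whether $F_{\mathcal A,\mathcal B}$ is both nonzero and symmetric in $x$ can be decided in time polynomial in $m$ and $n$.*

The criterion is also exact for the two richer models. Let
$$\Delta_d=\{(r,r+d):1\le r\le m\}$$
be the $d$-th diagonal. Every step goes from some $\Delta_d$ to $\Delta_{d+1}$. Give it the extra weight $1+x_rz_d$ if it is a right step in row $r$, and $1-y_cz_d$ if it is an up step in column $c$. Up to normalization and a change of variables, these are the weights of [ZJ]. Let $\widetilde F_{\mathcal P}$ be the resulting partition function, and define the boundary factor
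$$K_i=\prod_{(i,c)\in A}(1+x_iz_{c-i-1})\prod_{(i+1,c)\in B}(1+x_{i+1}z_{c-i-1}).$$

For positive $x,y$, let $w_{rc}$ be independent random variables such that $1/w_{rc}$ is gamma distributed with shape $1+x_r+y_c$ and scale $1$. The log-gamma partition function is $Z_{\mathcal P}=\sum_{S\in\mathcal S(\mathcal P)}\prod_{(r,c)\in S}w_{rc}$.

**Theorem 4.** *For any family $\mathcal P$, each of the following is equivalent to $(C_i)$ holding throughout $\mathcal P$.*

1. *$K_i\widetilde F_{\mathcal P}$ is symmetric in $x_i,x_{i+1}$.*
2. *For all positive $x,y$, the law of $Z_{\mathcal P}$ is unchanged when $x_i$ and $x_{i+1}$ are exchanged.*

The main new tool is Lemma 7, which rules out cancellation. The sufficiency proof adapts the two-row argument of [ZJ] and [PP]. The lattice of height functions is a classical idea [T, Pr], and we prove what we need about it. We do not classify invariance under an individual permutation other than an adjacent transposition.

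## 2. Height functions

We often use *rotation*: apply $(r,c)\mapsto(m+1-r,n+1-c)$ and reverse all paths. This takes families to families, exchanges sources with sinks, and reverses the order of the $x$'s and of the $y$'s. It exchanges each line of $(C_i)$ with the other line of $(C_{m-i})$.

For $X\subseteq G$ and $0\le r\le m$, let $H_X(d,r)$ be the number of cells of $X\cap\Delta_d$ in rows $1,\dots,r$. The *height function* of a system with support $S$ is $H=H_S$. A path meets each diagonal from that of its source to that of its sink exactly once. Hence
$$N_d:=|S\cap\Delta_d|=\sum_{e\le d}|A\cap\Delta_e|-\sum_{e<d}|B\cap\Delta_e|$$
depends only on $A$ and $B$. Put
$$
\begin{aligned}
R(d,r)&=(H-H_B)(d,r)-(H-H_A)(d+1,r-1) &&(1\le r\le m),\\
V(d,r)&=(H-H_A)(d+1,r)-(H-H_B)(d,r) &&(0\le r\le m).
\end{aligned}\tag{1}
$$
Here $(H-H_B)(d,r)$ counts the steps leaving the first $r$ cells of $\Delta_d$, and $(H-H_A)(d+1,r)$ counts the steps entering the first $r$ cells of $\Delta_{d+1}$. Therefore $R(d,r)$ is the indicator of the right step leaving $(r,r+d)$, and $V(d,r)$ is the indicator of the up step entering $(r,r+d+1)$.

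**Lemma 5.** *Fix $A,B$.*

1. *A system is determined by its support.*
2. *Two systems differ by a flip if and only if their height functions differ at exactly one point, and by $1$ there.*
3. *The pointwise minimum of two height functions is a height function.*

*Proof.* Part 1 follows from (1).

A flip moves an occupied cell between $(r+1,r+d+1)$ and $(r,r+d)$, so it changes only $H(d,r)$, by $1$. Conversely, raising only $H(d,r)$ by $1$ lowers $R(d-1,r+1)$ and $V(d,r)$, and raises $V(d-1,r)$ and $R(d,r)$. This is a flip.

For part 3, we claim that the height functions are exactly the integer functions satisfying
$$H(d,0)=0,\quad H(d,m)=N_d,\quad 0\le H(d,r)-H(d,r-1)\le \mathbf 1_G(r,r+d),\quad R\ge0,\quad V\ge0.$$
Such a function equals $H_S$ for some $S\subseteq G$, and it has $V(d,0)=V(d,m)=0$. Take steps with multiplicities $R$ and $V$. The cell $u=(r,r+d)$ then has out-degree and in-degree
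$$R(d,r)+V(d,r-1)=\mathbf 1_S(u)-\mathbf 1_B(u),\qquad R(d-1,r)+V(d-1,r)=\mathbf 1_S(u)-\mathbf 1_A(u).$$
So the steps form an $(A,B)$-system with support $S$, which proves the claim. Each constraint bounds either one value of $H$ or a difference of two values. Such constraints are preserved by taking minima. ∎

**Lemma 6.** *Suppose there are $(A,B)$-systems with bottom-justified support $S^-$ and top-justified support $S^+$. Their height functions satisfy $H^-\le H\le H^+$ for every height function $H$. If these two systems are joined by flips, then any two $(A,B)$-systems are joined by flips.*

*Proof.* Let $\delta=H^+-H$. It vanishes for $r\in\{0,m\}$ and for very negative $d$. We prove $\delta(d+1,r)\ge0$ for $0<r<m$ by induction on $d$ and then on $r$.

If $(r,r+d+1)\in S^+$, then $\delta(d+1,r)\ge\delta(d+1,r-1)\ge0$. Otherwise the cell $(r+1,r+d+1)$ below it is also outside $S^+$. Then $R^+(d,r+1)=0\le R(d,r+1)$, and (1) gives $\delta(d+1,r)\ge\delta(d,r+1)\ge0$.

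Rotation reverses the order on height functions, so also $H^-\le H$.

Now let $H^-=H_0,H_1,\dots,H_N=H^+$ be a sequence of flips. By Lemma 5, the functions $\min(H_t,H)$ are height functions, and consecutive ones are equal or differ by a flip. They lead from $H^-$ to $H$. ∎

We record one more consequence of (1). If $(i,c)$ is a source and $d=c-i-1$, then $R(d,i)=0$. Hence
$$H(d,i)-H(d+1,i-1)\quad\text{is the same for all $(A,B)$-systems.}\tag{2}$$

## 3. Necessity of the criterion

A *staircase* is a subset of some $\Delta_d\cup\Delta_{d+1}$ with at most one cell in each row. Let $\sigma$ act on cells by exchanging rows $i$ and $i+1$.

**Lemma 7.** *If $F_{\mathcal P}$ is symmetric in $x_i,x_{i+1}$, then for every staircase $\Pi$,*
$$\max_{S\in\mathcal S(\mathcal P)}|S\cap\Pi|\ \le\ \max_{S\in\mathcal S(\mathcal P)}|S\cap\sigma\Pi|.$$

*Proof.* Denote the two maxima by $p$ and $q$, and let $\Pi\subseteq\Delta_d\cup\Delta_{d+1}$. For $0<t<1/2$, specialize
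$$y_c=c,\qquad x_r=-(r+d+\theta_r),\qquad
\theta_r=\begin{cases}t&\text{if }(r,r+d)\in\Pi,\\ 1-t&\text{if }(r,r+d+1)\in\Pi,\\ 1/2&\text{otherwise.}\end{cases}$$
Then $x_r+y_c=c-r-d-\theta_r$ is nonzero, and it is negative exactly when $c-r\le d$. Every summand of $F_{\mathcal P}$ therefore has $\sum_{e\le d}N_e$ negative factors. In particular, all summands have the same sign.

On $\Pi$ we have $|x_r+y_c|=t$. On the rest of $G$, this quantity lies between $1/2$ and a constant independent of $t$. Since there is no cancellation, $|F_{\mathcal P}|\ge\varepsilon t^{-p}$ for some constant $\varepsilon>0$.

Now exchange the values of $x_i$ and $x_{i+1}$. The small factors move to the cells of $\sigma\Pi$, so the triangle inequality gives $|F_{\mathcal P}|=O(t^{-q})$. The two values of $F_{\mathcal P}$ are equal. Letting $t\to0$ gives $p\le q$. ∎

**Proof of necessity in Theorem 1.** Assume $F_{\mathcal P}$ is symmetric in $x_i,x_{i+1}$. We use Lemma 7 in the following form.

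$(*)$ *Let $u$ be a cell in row $i$ or $i+1$, and let $\Pi_0$ avoid these two rows. Suppose that $\Pi_0\cup\{u\}$ is a staircase, and that $|S\cap(\Pi_0\cup\{\sigma u\})|$ has the same value $q$ for all $S\in\mathcal S(\mathcal P)$. Then $u\in S$ implies $\sigma u\in S$.*

Indeed, Lemma 7 gives $|S\cap\Pi_0|+\mathbf 1_S(u)\le q=|S\cap\Pi_0|+\mathbf 1_S(\sigma u)$ for each $S$.

Let $(i,c)$ be a source and $d=c-i-1$. Thus $(i,c)\in\Delta_{d+1}$, while $(i,c-1)$ and $(i+1,c)$ lie in $\Delta_d$.

First take $u=(i,c)$. Let $\Pi_0$ consist of the cells of $\Delta_{d+1}$ in rows $<i$ and the cells of $\Delta_d$ in rows $>i+1$. Then
$$|S\cap(\Pi_0\cup\{\sigma u\})|=H(d+1,i-1)+N_d-H(d,i),$$
which is constant by (2). The source $u$ is always occupied, so by $(*)$ the cell $(i+1,c)$ is always occupied. Thus $W_c=\mathsf D$.

Next take $u=(i+1,c-1)\in\Delta_{d-1}$. Let $\Pi_0$ consist of the cells of $\Delta_d$ outside rows $i,i+1$. Then $\Pi_0\cup\{\sigma u\}=\Delta_d\setminus\{(i+1,c)\}$. By the previous paragraph, this set always has $N_d-1$ occupied cells. So $(*)$ gives $W_{c-1}\neq\mathsf L$.

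This proves the first line of $(C_i)$. The second follows by rotation. ∎

**Proof of necessity in Theorem 4.** Setting $z=0$ in $K_i\widetilde F_{\mathcal P}$ gives $F_{\mathcal P}$. Also $\mathbb E\,w_{rc}=1/(x_r+y_c)$, so $\mathbb E\,Z_{\mathcal P}=F_{\mathcal P}$. Either statement of Theorem 4 therefore makes $F_{\mathcal P}$ symmetric in $x_i,x_{i+1}$. ∎

## 4. Sufficiency of the criterion

**Lemma 8.** *Suppose $(C_i)$ holds throughout $\mathcal P$. In the word of any system of $\mathcal P$:*

1. *Every $\mathsf L$ is followed by $\mathsf L$ or $\mathsf D$, and a right step leaves its cell. Every $\mathsf U$ is preceded by $\mathsf U$ or $\mathsf D$, and a right step enters its cell.*
2. *The three cells of any factor $\mathsf{LD}$ or $\mathsf{DU}$ are consecutive on one path. So each replacement $\mathsf{LD}\leftrightarrow\mathsf{DU}$ is realized by a flip.*

*Proof.* If $W_c=\mathsf L$, then $(i+1,c)$ is not a sink and cannot step up, so it steps right. If moreover $W_{c+1}=\mathsf D$, then $(i,c+1)$ is not a source, by $(C_i)$. Its left neighbour is vacant, so it is entered from $(i+1,c+1)$. The statements about $\mathsf U$ follow by rotation. ∎

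By part 1, each word splits uniquely into letters $\mathsf O$ and *blocks* $\mathsf L^a\mathsf D\,\mathsf U^b$ with $a,b\ge0$. Call two systems of $\mathcal P$ *equivalent* if their supports agree outside rows $i,i+1$ and their blocks occupy the same intervals of columns.

By part 2, within an equivalence class the letter $\mathsf D$ of each block takes every position in its interval, independently of the other blocks. The members of a class are related by flips inside blocks. So all steps not contained in a block of length at least $2$ are the same throughout the class.

**Proof of sufficiency in Theorem 1 and Theorem 4(1).** It is enough to treat $K_i\widetilde F_{\mathcal P}$, since $z=0$ gives $F_{\mathcal P}$. Assign to column $c$ the following factors, when they are present:

* the weights of the cells $(i,c)$ and $(i+1,c)$, and of the up step between them;
* the weights of the right steps entering $(i,c)$ and leaving $(i+1,c)$;
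* the factors of $K_i$ indexed by $c$.

The unassigned factors do not involve $x_i,x_{i+1}$ and are constant on each class. Put
$$g_c(x)=\frac{1+xz_{c-i-1}}{x+y_c}.$$
By Lemma 8, the letters $\mathsf O,\mathsf L,\mathsf U$ contribute $1$, $g_c(x_{i+1})$, $g_c(x_i)$ respectively.

A letter $\mathsf D$ without the up step is a block of length $1$. Its upper cell is a source or is entered from the left, and its lower cell is a sink or steps right. In all cases it contributes the symmetric factor $g_c(x_i)g_c(x_{i+1})$.

A letter $\mathsf D$ with the up step contributes
$$\frac{1-y_cz_{c-i-1}}{(x_i+y_c)(x_{i+1}+y_c)}=\frac{g_c(x_{i+1})-g_c(x_i)}{x_i-x_{i+1}}.$$
If its block occupies columns $p,\dots,q$, the sum over the positions of $\mathsf D$ telescopes:
$$\sum_{c=p}^q\ \prod_{j=p}^{c-1}g_j(x_{i+1})\cdot\frac{g_c(x_{i+1})-g_c(x_i)}{x_i-x_{i+1}}\cdot\prod_{j=c+1}^qg_j(x_i)
=\frac{\prod_{j=p}^qg_j(x_{i+1})-\prod_{j=p}^qg_j(x_i)}{x_i-x_{i+1}}.$$
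This is symmetric in $x_i,x_{i+1}$. Hence so is the contribution of every class. ∎

**Proof of sufficiency in Theorem 4(2).** For $p\le q$, let $Z_{p,q}$ be the log-gamma partition function of single paths from $(i+1,p)$ to $(i,q)$. We use the following special case of [E+, Theorem 1.6]: the joint law of $(Z_{p,q})_{p\le q}$ is unchanged when $x_i$ and $x_{i+1}$ are exchanged.

The contribution of a class to $Z_{\mathcal P}$ is the product of $Z_{p,q}$ over its blocks $[p,q]$, times a monomial in the weights of the other rows. Those weights are independent of $(Z_{p,q})$, and their law does not involve $x_i,x_{i+1}$. The claim follows. ∎

## 5. The classification

The *$d$-th zigzag* is the sequence $v_1,\dots,v_{2m}$ given by
$$v_{2r-1}=(r,r+d),\qquad v_{2r}=(r,r+d+1).$$
The possible steps from $\Delta_d$ to $\Delta_{d+1}$ join consecutive cells of this sequence.

Call a system *standard* if its sources are in row $m$, its sinks are in row $1$, and it has at most $m-1$ steps in every zigzag.

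**Lemma 9.** *If $\mathcal P(I,J)$ contains a standard system, then $(I,J)$ is reduced. If $(I,J)$ is reduced, then $\mathcal P(I,J)$ is nonempty and all its systems are standard.*

*Proof.* Suppose $\mathcal P(I,J)$ is nonempty. The $s$ paths ending in columns $\le b_s$ start in columns $\le b_s$, so $a_s\le b_s$. The number of steps in the $d$-th zigzag is
$$\#\{s:a_s-m\le d\}-\#\{s:b_s-1\le d\}=\#\{s:a_s-m\le d\le b_s-2\}.$$
The last set is an interval. It has at least $m$ elements for some $d$ exactly when $a_{s+m-1}-m\le b_s-2$ for some $s$. So a system of $\mathcal P(I,J)$ is standard if and only if $(I,J)$ is reduced.

It remains to construct a system for a reduced pair. The sequences $\alpha_s=a_s-s$ and $\beta_s=b_s-s$ are weakly increasing. With $\alpha_s=\infty$ for $s>k$, being reduced means
$$\alpha_s\le\beta_s\le\alpha_{s+m-1}\qquad(1\le s\le k).\tag{3}$$
Put $c_s^t=s+\min(\beta_s,\alpha_{s+t})$, so that $c_s^0=a_s$ and $c_s^m=b_s$. For $1\le t\le m$, let path $s$ occupy columns $c_s^{t-1},\dots,c_s^t$ of row $m+1-t$. The paths are disjoint because $c_s^t<c_{s+1}^{t-1}$. ∎

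Call $S\subseteq G$ *interlacing* if, in every zigzag, successive vacant cells lie on different diagonals.

**Lemma 10.** *A set $S\subseteq G$ is the support of exactly one standard system if it is interlacing, and of none otherwise.*

*Proof.* A standard system with support $S$ amounts to a choice, in each zigzag, of a matching of consecutive occupied cells. The matching must have at most $m-1$ edges and must cover every occupied cell, except possibly $v_1$ (a sink) and $v_{2m}$ (a source).

If the zigzag has no vacant cell, the only choice is $v_2v_3,\dots,v_{2m-2}v_{2m-1}$. Otherwise the bound on the number of edges is automatic, and each maximal run of occupied cells contains at most one of $v_1,v_{2m}$. A run containing one of them has exactly one admissible matching. A run between two vacant cells has exactly one if its length is even, and none if it is odd. ∎

**Lemma 11.** *If $(C_i)$ holds throughout $\mathcal P$ for all $i$, then every $S\in\mathcal S(\mathcal P)$ is interlacing.*

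*Proof.* By rotation, it suffices to exclude two successive vacant cells of the $d$-th zigzag that both lie on $\Delta_d$. They would give $t\geq1$ with
$$(r,c)\notin S,\qquad(r+t,c+t)\notin S,\qquad(r+u,c+u+1)\in S\quad(0\le u<t).\tag{4}$$
Choose an instance of (4) with $t$ minimal over all $S\in\mathcal S(\mathcal P)$ and all $r,c$.

If $t=1$, then rows $r,r+1$ contain a $\mathsf U$ preceded by $\mathsf O$ or $\mathsf L$, contradicting Lemma 8. So $t\ge2$. By minimality, $(r+u,c+u)\in S$ for $0<u<t$. There are three cases.

* Suppose $(r+1,c)\in S$. Rows $r,r+1$ read $\mathsf{LD}$ in columns $c,c+1$. The flip from Lemma 8 vacates $(r+1,c+1)$ and gives an instance of (4) with $t-1$.
* Suppose $(r+t,c+t-1)\in S$. Rows $r+t-1,r+t$ read $\mathsf{DU}$ in columns $c+t-1,c+t$. The flip vacates $(r+t-1,c+t-1)$ and again gives an instance with $t-1$.
* Otherwise $(r+1,c)$ and $(r+t,c+t-1)$ are both vacant. They form an instance with $t-1$ in $S$ itself.

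Each case contradicts minimality. ∎

### Proof of Theorem 2

By Theorem 1, (a) is equivalent to $(C_i)$ holding throughout $\mathcal P$ for all $i$.

**(a) ⇒ (b).** Start from any system of $\mathcal P$. Apply flips $\mathsf{LD}\to\mathsf{DU}$, in any pair of adjacent rows, as long as possible. The process stops, since each flip lowers $\sum_{(r,c)\in S}c$. By Lemma 8, a word without $\mathsf{LD}$ has no $\mathsf L$, so the final support is top-justified. The opposite flips lead in the same way to a bottom-justified support.

**Consequence of (b).** By Lemma 6, any two $(A,B)$-systems are joined by flips. So all of them belong to $\mathcal P$, and all have the same pairing.

**(b) ⇒ (a).** Let $(i,c)$ be a source with $i<m$, and put $d=c-i-1$. A flip changes only one value of $H$, so by (2) it cannot change $H(d,i)$. Thus $H(d,i)$ is the same for all systems. With the notation of Lemma 6,
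$$\mathbf 1_S(i+1,c)=H(d,i+1)-H(d,i)\ \ge\ H^-(d,i+1)-H^-(d,i)=1,$$
because $S^-$ is bottom-justified and contains $(i,c)$. So $W_c=\mathsf D$.

Suppose that $(i,c-1)\notin S$. Then
$$\mathbf 1_{S^+}(i,c-1)=H^+(d,i)-H^+(d,i-1)\ \le\ H(d,i)-H(d,i-1)=0.$$
Since $S^+$ is top-justified, the cell $u=(i+1,c-1)$ is not in $S^+$. In particular, $u$ is not a sink. By (1) and the constancy of $H(d,i)$,
$$R(d-1,i+1)\le R^+(d-1,i+1)=0.$$
So no right step leaves $u$ in the given system. No up step leaves it either, and therefore $u\notin S$. Thus $W_{c-1}\ne\mathsf L$. The second line of $(C_i)$ follows by rotation.

**(c) ⇒ (a).** The family $\mathcal P(I,J)$ satisfies every $(C_i)$ vacuously, and $F_{\mathcal P}=F_{\mathcal P(I,J)}$.

**(a) ⇒ (c).** Take $S\in\mathcal S(\mathcal P)$. By Lemmas 11, 10 and 9, $S\in\mathcal S(\mathcal P(I,J))$ for a reduced pair $(I,J)$. Both $\mathcal P$ and $\mathcal P(I,J)$ satisfy (a), so each is connected by flips. By Lemma 8, in both families the flips act on supports as exactly the replacements $\mathsf{LD}\leftrightarrow\mathsf{DU}$. Both sets of supports are therefore the closure of $\{S\}$ under these replacements.

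**Uniqueness.** Let $h_c(S)$ be the number of cells of $S$ in column $c$. Then
$$F_{\mathcal P}(0\,|\,y)=\sum_{S\in\mathcal S(\mathcal P)}\prod_c y_c^{-h_c(S)}.$$
A support minimizing $\sum_c c\,h_c(S)$ admits no flip $\mathsf{LD}\to\mathsf{DU}$, so it is top-justified. By Lemma 6 it equals $S^+$. Hence $F_{\mathcal P}$ determines the column sizes of $S^+$, and so $S^+$ itself. By Lemmas 9 and 10, $S^+$ determines $(I,J)$. ∎

## 6. Proof of Corollary 3

**Part 1.** By Theorem 2 and Lemma 9, the functions in question are in bijection with the reduced pairs. Each $F_{\mathcal P(I,J)}$ has the form $F_{\mathcal A,\mathcal B}$, since only one pairing occurs.

Let $\bar a_1<\dots<\bar a_{n-k}$ and $\bar b_1<\dots<\bar b_{n-k}$ list the complements of $I$ and $J$ in $[n]$. Since $\alpha_s$ counts the elements of $[n]\setminus I$ smaller than $a_s$, and likewise for $\beta_s$,
$$\bar a_t=t+\#\{s:\alpha_s<t\},\qquad \bar b_t=t+\#\{s:\beta_s<t\}.$$
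Thus $\alpha_s\le\beta_s$ for all $s$ if and only if $\bar a_t\ge\bar b_t$ for all $t$. In that case $\bar a_t-\bar b_t=\#\{s:\alpha_s<t\le\beta_s\}$. So (3) is equivalent to
$$0\le\bar a_t-\bar b_t\le m-1\quad\text{for all }t.$$
Pairs of increasing sequences in $[n]$ of equal length with $\bar b_t\le\bar a_t$ correspond to Dyck paths of semilength $n+1$: the $t$-th valley comes after $\bar a_t$ rises and $\bar b_t$ falls. Its height is $\bar a_t-\bar b_t$. This is always less than $n$, which gives the Catalan count for $m\ge n$.

**Part 2.** Let $F$ be nonzero and symmetric in both sets of variables. Write $F=F_{\mathcal P(I,J)}$ with $(I,J)$ reduced. The reflection $(r,c)\mapsto(n+1-c,m+1-r)$ exchanges up steps with right steps and rows with columns. Theorem 1, applied to the reflected family, shows that $(m,c-1)$ is always occupied whenever $c\in I$ and $c>1$.

Suppose $c-1\notin I$ for such a $c$. In the top-justified system of $\mathcal P(I,J)$, the cell $(m,c-1)$ is then entered by a right step.

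In that system, a right step leaving $(r,j)$ with $r>1$ forces a right step leaving $(r-1,j-1)$. Indeed, $(r-1,j)$ is occupied, is not a source, and is not entered from below. We obtain $m$ steps in one zigzag, contradicting Lemma 9.

Hence $I=\{1,\dots,k\}$, and by rotation $J=\{n-k+1,\dots,n\}$. If $k\ge m$, the inequality $b_1+m-1\le a_m$ forces $k=n$. So $k<\min(m,n)$ or $k=n$, which leaves at most $\min(m,n)+1$ functions.

The $\min(m,n)+1$ hexagon functions are symmetric in both sets of variables, and their degrees $-k(m+n-k)$ are distinct. So there are no others.

**Part 3.** By Theorem 2, $F_{\mathcal A,\mathcal B}$ is nonzero and symmetric exactly when the following three statements hold:

* an $(A,B)$-system exists;
* all $(A,B)$-systems satisfy every $(C_i)$;
* one of them, and hence each of them, has the prescribed pairing.

Systems are the perfect matchings of the bipartite graph of triangles from §1.1. Each of the at most $4k$ possible violations of the conditions $(C_i)$ prescribes the occupancy of at most two cells. It therefore asks for a perfect matching that uses or avoids at most two given edges $u^+u^-$. So at most $4k+1$ bipartite matching computations, each on at most $2mn$ vertices, decide the question. ∎

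## References

Theorem numbers refer to the arXiv versions.

[B+] E. Bates, E. Emrah, J. Martin, T. Seppäläinen, E. Sorensen, *Permutation invariance in last-passage percolation and the distribution of the Busemann process*, arXiv:2506.12641.

[D] D. Dauvergne, *Hidden invariance of last passage percolation and directed polymers*, arXiv:2002.09459.

[E+] E. R. Engel, B. J. Kra-Caskey, O. Lazorenko, C. H. Maia de Oliveira, E. Sorensen, I. Wong, R. Xu, X. Zhang, *The discrete periodic Pitman transform: invariances, braid relations, and Burke properties*, arXiv:2508.05603.

[MPP] A. H. Morales, I. Pak, G. Panova, *Hook formulas for skew shapes III. Multivariate and product formulas*, arXiv:1707.00931.

[PP] I. Pak, F. Petrov, *Hidden symmetries of weighted lozenge tilings*, Electron. J. Combin. 27(3) (2020), P3.44; arXiv:2003.14236.

[Pr] J. Propp, *Lattice structure for orientations of graphs*, arXiv:math/0209005.

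[T] W. P. Thurston, *Conway's tiling groups*, Amer. Math. Monthly 97 (1990), 757–773.

[ZJ] P. Zinn-Justin, *Proof of Razumov–Stroganov conjecture for some infinite families of link patterns*, arXiv:math/0607183.
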